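\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\E{\mathcal{E}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\W{\mathcal{W}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Nonlinear stability of homothetic trajectories]{Nonlinear Stability of Homothetic Trajectories in Central Mass Galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the refraction billiard in which a Keplerian centre acts inside a planar domain, a harmonic force acts outside, and Snell's law holds at the interface. De Blasi and Terracini characterised the linear stability of its homothetic collision-ejection orbits. We characterise their Lyapunov stability for all non-circular algebraic interfaces, ellipses included, and all values of the physical parameters. A linearly stable homothetic orbit is Lyapunov stable whenever its rotation number is irrational, with no twist or Diophantine assumption. For interfaces of a given degree, only finitely many resonances can be exceptional. At those resonances, and in the parabolic case, a fixed point index decides. Every resonance has an unstable example, and the resonance $1:4$ has one on an ellipse. For an arbitrary smooth interface, linear stability implies Lyapunov stability for all but at most $19$ values of the inner energy.
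\end{abstract}

\maketitle

\section{Introduction and description of the model}\label{sec:intro}

A star in an elliptical galaxy with a central black hole feels an almost Keplerian force near the centre and an almost linear one further out \cite{Delis}. De Blasi and Terracini \cite{DT1} turned this picture into a \emph{refraction billiard}. Given a bounded domain $D\subset\R^2$ which contains the origin and has boundary $\Sigma$, a particle moves according to $z''=\nabla V(z)$, $\frac12|z'|^2=V(z)$, where
\begin{equation*}
V(z)=\begin{cases}
V_I(z)=\E+h+\dfrac{\mu}{|z|} & \text{if } z\in D,\\[6pt]
V_E(z)=\E-\dfrac{\omega^2}{2}|z|^2 & \text{if } z\notin D,
\end{cases}
\qquad \E,\ \E+h,\ \mu,\ \omega>0 .
\end{equation*}
The tangential component of the velocity is preserved across $\Sigma$ (Snell's law), and collisions are regularised by reflection.

Let $p\in\Sigma$ be a point where the half-line from the origin meets $\Sigma$ orthogonally, and suppose that this half-line meets $\Sigma$ nowhere else. As in \cite{DT1}, we assume throughout that $0<V_E(p)<V_I(p)$; the second inequality is automatic if $h\geq0$. The half-line carries a periodic collision-ejection trajectory $\bar z_p$, called \emph{homothetic}. It corresponds to a fixed point, which we denote by $0$, of an area-preserving first return map $F$. We call $\bar z_p$ \emph{stable} if this fixed point is stable in the sense of Lyapunov, and \emph{unstable} otherwise.

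Let $k(p)$ be the curvature of $\Sigma$ at $p$. With the potentials evaluated at $p$, put
\begin{equation}\label{eq:g}
\begin{aligned}
g_E&=1-\frac{1}{\E}\big(|p|k(p)-1\big)\big(\sqrt{V_I}-\sqrt{V_E}\big)\sqrt{V_E},\\
g_I&=1+\frac{2|p|}{\mu}\big(|p|k(p)-1\big)\big(\sqrt{V_I}-\sqrt{V_E}\big)\sqrt{V_I},
\end{aligned}
\qquad g=g_Eg_I,\qquad \Delta=16g(g-1).
\end{equation}
This $\Delta$ is the discriminant of \cite[Theorem 1.1]{DT1}, rewritten. That theorem states that $\bar z_p$ is linearly unstable if $\Delta>0$ and linearly stable if $\Delta<0$. In the second case the eigenvalues of $DF(0)$ are $e^{\pm i\varphi}$, where $\varphi\in(0,\pi)$ and $\cos\varphi=2g-1$. We speak of a \emph{resonance of order $q$} if $e^{i\varphi}$ is a primitive $q$-th root of unity.

The model has been studied further in several directions. KAM curves and Aubry--Mather sets for nearly circular interfaces were found in \cite{DT2}. Chaos at large $h$ was proved in \cite{BDT}, using homothetic saddles. The linear criterion was extended to three dimensions in \cite{D3}. For the related reflective billiard see \cite{BCD,BBDT}. To our knowledge, none of these works decides whether a linearly stable homothetic trajectory is actually stable.

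The usual way to do so is to compute a Birkhoff coefficient and to apply Moser's theorem where it does not vanish; see \cite{KP,JZ} for ordinary billiards. This leaves out exceptional parameters, and general theory cannot recover them. Indeed, an elliptic fixed point with irrational rotation number can be unstable, both for smooth \cite{AK} and for real analytic \cite{Berger} area-preserving maps. We show that this never happens for homothetic trajectories when the interface is algebraic.

\begin{defn}
We say that $\Sigma$ is \textbf{algebraic of degree $d$ at $p$} if, near $p$, it is the zero set of a real polynomial $\Pi$ of degree at most $d$ with $\nabla\Pi(p)\neq0$.
\end{defn}

We write $\ind$ for the fixed point index. Circles centred at the origin give an integrable system \cite{DT2} and are excluded below.

\begin{thm}\label{thm:main}
For every $d$ there is an integer $N(d)\geq2$ with the following property. Let $\Sigma$ be algebraic of degree $d$ at $p$, and suppose that near $p$ it is not an arc of a circle centred at the origin. Then, for all values of $\E,h,\mu,\omega$:
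\begin{itemize}
\item[(i)] if $\Delta<0$ and there is no resonance of order at most $N(d)$, then $\bar z_p$ is stable; in particular, $\bar z_p$ is stable whenever $\Delta<0$ and $\varphi/2\pi$ is irrational;
\item[(ii)] $0$ is an isolated fixed point of $F^n$ for every $n\geq1$;
\item[(iii)] whatever the value of $\Delta$, the trajectory $\bar z_p$ is stable if and only if $\ind(F^n,0)=1$ for $n=1,\dots,N(d)$.
\end{itemize}
\end{thm}

Without algebraicity, the linear criterion can fail only at boundedly many energies.

\begin{thm}\label{thm:smooth}
Let $\Sigma$ be any curve of class $C^\infty$, and fix $p,\E,\mu,\omega$. There are at most $19$ values of $h$ for which $\Delta<0$ and $\bar z_p$ is unstable.
\end{thm}

Consider now the ellipse of \cite{DT1}, centred at the origin with semi-axes $1$ and $\sqrt{1-e^2}$, and let $2\E>\omega^2$, $h\geq0$. Denote by $\bar z_0$ and $\bar z_{\pi/2}$ the homothetic trajectories along the major and the minor axis. The stability diagrams of \cite{DT1} then describe the nonlinear dynamics too.

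\begin{cor}\label{cor:ellipse}
There is a finite set $\mathcal G\subset(0,1)$, independent of $e,\E,h,\mu,\omega$, such that each of $\bar z_0$ and $\bar z_{\pi/2}$ is stable whenever its value of $g$ lies in $(0,1)\setminus\mathcal G$. Moreover, if $\frac{\sqrt{\E+h+\mu}}{\mu}<\frac{\sqrt{2\E-\omega^2}}{2\sqrt2\,\E}$, then $\bar z_0$ is stable and $\bar z_{\pi/2}$ is unstable for \emph{every} sufficiently small $e>0$. Under the opposite strict inequality their roles are exchanged.
\end{cor}

One might hope that $\Delta<0$ always implies stability. This is false even for ellipses, and the irrationality condition in Theorem \ref{thm:main}(i) is optimal.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $\E=\omega=1$, $\mu=3\nu/2$, $h=(\nu^2-3\nu-2)/2$ and $e^2=3/(2\nu+1)$. For all large $\nu$, the trajectory $\bar z_0$ has $\Delta=-4$ and is unstable.
\item[(ii)] Let $\varphi\in(0,\pi)$ be any resonant angle, of order $q$. There are physical parameters and an interface, algebraic of degree $q$ at $p$, for which $DF(0)$ has eigenvalues $e^{\pm i\varphi}$ and $\bar z_p$ is unstable.
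\end{itemize}
In particular $N(2)\geq4$, and $N(d)\geq d$ for all $d$.
\end{thm}

Two questions remain open. Our proof gives no numerical upper bound for $N(d)$. We also do not know whether an irrational rotation number implies stability for every smooth, or every analytic, interface.

The core of the proof is Theorem \ref{thm:main}(ii). Along a curve of periodic orbits the action is constant. For an algebraic interface the action is an algebraic function plus two logarithms. The logarithm produced by the oscillator has an imaginary coefficient, and the one produced by the Kepler hyperbol\ae{} has a real coefficient. Taking residues shows that the three terms are separately constant. However, a suitable combination of them has a strict local maximum at $\bar z_p$ among periodic orbits. Part (i) follows because the multiplier cannot vary in a family of formally linearisable maps without producing a periodic map. It is therefore an algebraic number, to which Baker's theorem applies.

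Several of the tools are classical. The separation of logarithms by residues comes from the theory of integration in finite terms (see \cite{Ax}). The use of Hilbert's basis theorem on the obstructions to a normal form goes back to Bautin \cite{Bautin}. Part (iii) combines (i) and (ii) with a criterion of Sim\'o \cite{Simo}. Part (ii) is related to Ivrii's problem on open sets of periodic billiard orbits, for which we refer to \cite{Glutsyuk,Ivrii26}; no result on that problem is used here.

In \S\ref{sec:prelim} we collect formul\ae{} for the arcs and the results we quote, and in \S\ref{sec:map} we construct $F$ from an explicit generating function. Theorem \ref{thm:main} is proved in \S\ref{sec:isolated} and \S\ref{sec:algebraic}, and Theorem \ref{thm:smooth} in \S\ref{sec:smooth}. Ellipses and the unstable examples are treated in \S\ref{sec:ellipse}.

\section{Preliminaries and notations}\label{sec:prelim}

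After a rotation and a rescaling of space and time, which replaces $(\mu,\omega)$ by $(\mu/|p|,\omega|p|)$, we may assume that $p=(1,0)$. Near $p$ the interface is a polar graph $r=\rho(\theta)$, with $\rho(0)=1$ and $\rho'(0)=0$. We put
\begin{gather*}
\kappa=\rho''(0)=1-k(p),\qquad \rho_j=\rho^{(j)}(0),\qquad \Omega=\sqrt{2(\E+h)},\\
n_E=\sqrt{2\E-\omega^2},\qquad n_I=\sqrt{\Omega^2+2\mu},
\end{gather*}
so that $0<n_E<n_I$. Everything below depends only on the germ of $\rho$ at $0$. Any such germ can be completed to a smooth star-shaped curve inside $\{V_E>0\}$. We write $O(j)$ for terms of order at least $j$ at the origin.

\subsection{Inner and outer half arcs}
We denote by $\ell$ the angular momentum of an outer arc and by $m$ that of an inner arc. The radial speeds at distance $r$ are
\[
P_E(r,\ell)=\sqrt{2V_E-\ell^2/r^2},\qquad P_I(r,m)=\sqrt{2V_I-m^2/r^2}.
\]
Follow an outer arc from its apocentre to the distance $r$. Let $\vartheta_E(r,\ell)$ be the signed polar angle swept, $t_E(r,\ell)$ the time spent, and $a_E(r,\ell)=\int|z'|^2dt$ the action. Follow an inner arc from its pericentre to the distance $r$. Let $\pi\sgn m+\vartheta_I(r,m)$ be the signed angle swept, $t_I(r,m)=\int dt/|z|$ the \emph{regularised} time, and $a_I(r,m)$ the action. The explicit solutions of the two problems give
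\begin{equation}\label{eq:arcs}
\begin{aligned}
\E-\frac{\ell^2}{r^2}+\frac{i\ell P_E}{r}&=\sqrt{\E^2-\omega^2\ell^2}\;e^{2i\vartheta_E}, &\quad
\omega^2r^2-\E+i\omega rP_E&=\sqrt{\E^2-\omega^2\ell^2}\;e^{2i\omega t_E},\\
\mu-\frac{m^2}{r}-imP_I&=\sqrt{\mu^2+\Omega^2m^2}\;e^{i\vartheta_I}, &
\Omega^2r+\mu+\Omega rP_I&=\sqrt{\mu^2+\Omega^2m^2}\;e^{\Omega t_I},
\end{aligned}
\end{equation}
where $\vartheta_E(r,0)=\vartheta_I(r,0)=0$ and $0<2\omega t_E<\pi$. Since $(z\cdot z')'$ equals $2|z'|^2-2\E$ outside and $|z'|^2-\mu/|z|$ inside, we have
\begin{equation}\label{eq:virial}
a_E=\E t_E-\tfrac12rP_E,\qquad a_I=\mu t_I+rP_I .
\end{equation}
All these functions are analytic near $(1,0)$, and for $m=0$ they describe the regularised collision arc. The angles are odd in the momentum, while times and actions are even.

Put $w_E=a_E-\ell\vartheta_E$ and $w_I=a_I-m\vartheta_I$. The radial actions $\int_r^{r_{\max}}P_E\,dr$ and $\int_{r_{\min}}^rP_I\,dr$ equal $w_E$ and $w_I-\pi|m|$ respectively. Hence
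\begin{equation}\label{eq:dw}
dw_E=-P_E\,dr-\vartheta_E\,d\ell,\qquad dw_I=P_I\,dr-\vartheta_I\,dm .
\end{equation}

\begin{lemma}\label{lem:Q}
Let $Q_E=n_E^2t_E-a_E$ and $Q_I=n_I^2t_I-a_I$. There is $C>0$ such that, near $(1,0)$,
\[
Q_E(r,\ell)-Q_E(1,0)\leq-\frac{\ell^2}{C}+C(r-1)^2,\qquad
Q_I(r,m)-Q_I(1,0)\leq-\frac{m^2}{C}+C(r-1)^2 .
\]
\end{lemma}

\begin{proof}
By the definition of times and actions,
\[
\partial_rQ_E=\frac{2V_E-n_E^2}{P_E}=\frac{\omega^2(1-r^2)}{P_E},\qquad
\partial_rQ_I=\frac{n_I^2/r-2V_I}{P_I}=\frac{\Omega^2(1-r)}{rP_I}.
\]
Both vanish at $r=1$, so it suffices to consider $r=1$. There $Q_E=(\E-\omega^2)t_E+P_E/2$ and $Q_I=(\Omega^2+\mu)t_I-P_I$. From \eqref{eq:arcs} at $r=1$ we get
\[
dt_E=\frac{\omega^2-\E}{2(\E^2-\omega^2\ell^2)}\,dP_E,\qquad dt_I=\frac{\Omega^2+\mu}{\mu^2+\Omega^2m^2}\,dP_I .
\]
Since $P_E\,dP_E=-\ell\,d\ell$ and $P_I\,dP_I=-m\,dm$, it follows that
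\[
\partial_\ell Q_E(1,\ell)=-\frac{\omega^2P_E\,\ell}{2(\E^2-\omega^2\ell^2)},\qquad
\partial_mQ_I(1,m)=-\frac{\Omega^2P_I\,m}{\mu^2+\Omega^2m^2}.\qedhere
\]
\end{proof}

\subsection{Fixed points of area-preserving maps}\label{ssec:maps}
Let $G$ be a smooth germ of area- and orientation-preserving map at $0\in\R^2$. Suppose first that, in a complex linear coordinate, $G(\zeta)=\lambda\zeta+\hat G(\zeta)$ with $|\lambda|=1$ and $\hat G=O(2)$. We look for a series $\Phi(\zeta)=\zeta+\sum_{a+b\geq2}\Phi_{ab}\zeta^a\bar\zeta^b$ satisfying $G(\Phi(\zeta))=\Phi(\lambda\zeta)$. We define it recursively by
\begin{equation}\label{eq:rec}
\Phi_{b+1,b}=0,\qquad(\lambda^{a-b}-\lambda)\Phi_{ab}=[\hat G\circ\Phi]_{ab}\quad(a\neq b+1),
\end{equation}
and we call $o_k=[\hat G\circ\Phi]_{k+1,k}$ the $k$-th \emph{obstruction}.

Suppose that $\lambda^n\neq1$ for $1\leq n\leq2k+2$. Then $\Phi$ is defined up to degree $2k+1$, and it linearises $G$ to this order exactly when $o_1=\dots=o_k=0$. Any linearising series can be brought to satisfy $\Phi_{b+1,b}=0$ by composing it with a map $\zeta\mapsto\zeta(1+\sum c_j|\zeta|^{2j})$. So if one of $o_1,\dots,o_k$ is nonzero, the Birkhoff normal form of order $2k+1$ is nonlinear. We shall use the following known results.

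\begin{itemize}
\item[(M)] (Moser \cite{Moser,SM}.) If $\lambda^n\neq1$ for $1\leq n\leq2k+2$ and the Birkhoff normal form of order $2k+1$ is nonlinear, then $0$ is stable.
\item[(R)] (R\"ussmann \cite{Russ}.) If $G$ is analytic and $|\lambda^n-1|\geq n^{-C}$ for some $C$ and all $n\geq2$, then $0$ is stable.
\item[(B)] (Baker \cite[Theorem 3.1]{Baker}.) The inequality in (R) holds if $\lambda$ is an algebraic number which is not a root of unity.
\item[(DO)] (Dancer--Ortega \cite{DO}.) A stable isolated fixed point of an orientation-preserving local homeomorphism of the plane has index $1$.
\item[(S)] (Sim\'o \cite{Simo}.) Let $G$ be analytic, let $1$ be a double eigenvalue of $DG(0)$, and let $0$ be an isolated fixed point. In suitable linear coordinates write $G$ as $x'=x+\partial_{y'}S(x,y')$, $y=y'+\partial_xS(x,y')$. Then $0$ is stable if and only if $S$ has a strict local extremum at $0$.
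\end{itemize}
In (S), $\ind(G,0)$ is the index of $\nabla S$, which is $1$ minus half the number of half-branches of the analytic curve $\{S=S(0)\}$. The condition in (S) is therefore equivalent to $\ind(G,0)=1$.

\section{First return map}\label{sec:map}

\subsection{A generating function}
We describe an outer arc near $\bar z_p$ by $(x,\ell)$, where $x$ is the polar angle of its apocentre. We describe an inner arc by $(y,m)$, where $y+\pi$ is the polar angle of its pericentre. Such arcs meet $\Sigma$ only near $p$, and they do so transversally \cite[\S3]{DT1}.

Suppose that $(x,\ell)$ enters $D$ at the polar angle $\theta$ and is refracted into $(y,m)$. The scalar product of the velocity with the tangent vector $\frac{d}{d\theta}(\rho e^{i\theta})$ is preserved. Thus, with all functions evaluated at $r=\rho(\theta)$,
\begin{equation}\label{eq:snell}
\theta=x+\vartheta_E,\qquad y=\theta+\vartheta_I,\qquad m-\ell=\rho'(\theta)(P_I-P_E).
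\end{equation}
By \eqref{eq:dw} these equations read
\begin{equation}\label{eq:gen}
x=\partial_\ell W,\qquad y=-\partial_mW,\qquad\partial_\theta W=0,
\end{equation}
where
\[
W(\theta,\ell,m)=(\ell-m)\theta+w_E(\rho(\theta),\ell)+w_I(\rho(\theta),m).
\]
By the implicit function theorem they define a germ $T:(x,\ell)\mapsto(y,m)$. On its graph $dW=x\,d\ell-y\,dm$, so $T$ preserves area.

An exit is an entry run backwards in time. Thus $(y,m)$ leaves $D$ at the angle $\theta'$ and becomes $(x',\ell')$ precisely when $T(x',-\ell')=(y,-m)$, with crossing angle $\theta'$. With $R(x,\ell)=(x,-\ell)$, the first return map is
\[
F=RT^{-1}R\,T .
\]
It differs from the map of \cite{DT1} only by a local change of coordinates.

An orbit segment of length $n$ has $2n$ crossings, which we index by $c$. We attach to each of them a triple $v_c=(\theta_c,\ell_c,m_c)$, equal to $(\theta,\ell,m)$ at an entry and to $(\theta',-\ell',-m)$ at an exit. Every $v_c$ satisfies the last equation of \eqref{eq:snell}. The action of the segment is
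\[
\mathcal A_n=\sum_{c=1}^{2n}\big(a_E(\rho(\theta_c),\ell_c)+a_I(\rho(\theta_c),m_c)\big).
\]
At an entry $a_E+a_I=W-\ell x+my$, whose differential is $m\,dy-\ell\,dx$. At an exit the differential is $\ell'dx'-m\,dy$. Summing over the crossings gives
\begin{equation}\label{eq:action}
d\mathcal A_n=\ell_n\,dx_n-\ell_0\,dx_0,\qquad (x_n,\ell_n)=F^n(x_0,\ell_0).
\end{equation}

For a function $H(x,\ell)$ we write $X_H=(-\partial_\ell H,\partial_xH)$.

\begin{lemma}\label{lem:var}
Let $W$ depend smoothly on a parameter $s$ which affects only terms of order at least three, and define $F$ through \eqref{eq:gen}. Then
\[
\partial_sF^n=DF^n\cdot X_\Gamma,\qquad\Gamma=\sum_{c=1}^{2n}\partial_sW(v_c).
\]
\end{lemma}

\begin{proof}
Take $(x,\ell)$ as independent variables and denote $s$-derivatives by a dot. The total $s$-derivative of $W$ on the graph of $T$ is $\partial_sW-y\dot m$. Differentiating $dW=x\,d\ell-y\,dm$ in $s$ therefore gives $d(\partial_sW)=\dot m\,dy-\dot y\,dm$. So the variation of $T$ is Hamiltonian, with Hamiltonian $\partial_sW$. Inversion changes the sign of this Hamiltonian, and so does conjugation by $R$. Hence the same statement holds at an exit, and the chain rule concludes the proof.
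\end{proof}

\subsection{The Jacobian matrix of $F$}
Put
\[
\alpha=\frac{n_E}{2\E},\qquad\beta=\frac{n_I}{\mu},\qquad K=(n_I-n_E)\kappa,\qquad L=(n_I-n_E)\rho_3 .
\]
By \eqref{eq:arcs} we have $\vartheta_E(1,\ell)=\alpha\ell+\gamma_E\ell^3+O(5)$ and $\vartheta_I(1,m)=-\beta m-\gamma_Im^3+O(5)$, where
\[
\gamma_E=-\frac{\alpha}{2n_E^2}+\frac{2\alpha^2}{n_E}-\frac{4\alpha^3}{3},\qquad
\gamma_I=-\frac{\beta}{2n_I^2}+\frac{\beta^2}{n_I}-\frac{\beta^3}{3}.
\]
Then \eqref{eq:dw} gives the first homogeneous parts of $W$:
\begin{equation}\label{eq:W}
\begin{aligned}
W_2&=(\ell-m)\theta-\frac\alpha2\ell^2+\frac\beta2m^2+\frac K2\theta^2,\qquad\qquad W_3=\frac L6\theta^3,\\
W_4&=-\frac{\gamma_E}4\ell^4+\frac{\gamma_I}4m^4+\frac\kappa4\theta^2\Big(\frac{\ell^2}{n_E}-\frac{m^2}{n_I}\Big)+\gamma_\Sigma\theta^4,\\
\gamma_\Sigma&=\frac{(n_I-n_E)\rho_4}{24}+\frac{\kappa^2}8\Big(\frac{\omega^2}{n_E}-\frac\mu{n_I}\Big).
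\end{aligned}
\end{equation}
The linearisation of \eqref{eq:snell} is
\begin{equation}\label{eq:lin}
\theta=x+\alpha\ell=y+\beta m,\qquad m-\ell=K\theta .
\end{equation}
In the present notation \eqref{eq:g} reads $g_E=1+\alpha K$ and $g_I=1-\beta K$, so that $1-g=K(\beta g_E-\alpha)$. We obtain
\begin{equation}\label{eq:DF}
DT(0)=\begin{pmatrix}g_I&\alpha-\beta g_E\\K&g_E\end{pmatrix},\qquad
DF(0)=\begin{pmatrix}2g-1&2g_E(\alpha-\beta g_E)\\2Kg_I&2g-1\end{pmatrix}.
\end{equation}
The discriminant of $DF(0)$ is $\Delta=16g(g-1)$, which recovers \cite[Theorem 1.1]{DT1}. If $\Delta<0$, then $K\neq0$ and $g_E,g_I>0$, because $g_E$ and $g_I$ cannot both be negative. In that case $DF(0)$ is multiplication by $\lambda=e^{i\varphi}$ in the coordinate
\begin{equation}\label{eq:zeta}
\zeta=2Kg_I\,x+i\sin\varphi\;\ell .
\end{equation}

\section{Periodic trajectories near the homothetic ones}\label{sec:isolated}

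We now prove Theorem \ref{thm:main}(ii). No assumption on $\Delta$ is made in this section.

\begin{prop}\label{prop:isolated}
If $\Sigma$ is algebraic at $p$ and $\rho$ is not constant near $0$, then $0$ is an isolated fixed point of $F^n$ for every $n\geq1$.
\end{prop}

\begin{proof}
The functions $\rho$ and $\rho'$ are analytic and algebraic in $\sin\theta$. By \eqref{eq:arcs} and \eqref{eq:snell}, the map $F$ is analytic and semialgebraic in the coordinates $(\sin x,\ell)$ near $0$. Suppose that $0$ is not isolated in the fixed set of $F^n$. The Nash curve selection lemma \cite[Proposition 8.1.13]{BCR} then provides an analytic and algebraic arc $s\mapsto(\sin x(s),\ell(s))$ of fixed points of $F^n$, which equals $0$ at $s=0$ and is nonzero for small $s>0$. Along this arc $r_c=\rho(\theta_c)$, $\ell_c$ and $m_c$ are algebraic functions of $s$. Put
\[
T_E=\sum_ct_E(r_c,\ell_c),\qquad T_I=\sum_ct_I(r_c,m_c),\qquad
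\mathcal B=\sum_cr_c\Big(P_I(r_c,m_c)-\tfrac12P_E(r_c,\ell_c)\Big).
\]

\emph{Step 1: $T_E$ and $T_I$ are constant along the arc.} By \eqref{eq:action} the action $\mathcal A_n$ is constant, and by \eqref{eq:virial} it equals $\E T_E+\mu T_I+\mathcal B$. By \eqref{eq:arcs} the functions $u_E=e^{2i\omega T_E}$, $u_I=e^{\Omega T_I}$ and $\mathcal B$ are algebraic over $\C(s)$. They therefore extend to meromorphic functions on a common compact connected Riemann surface. On that surface, by analytic continuation,
\[
\frac{\E}{2i\omega}\,\frac{du_E}{u_E}+\frac\mu\Omega\,\frac{du_I}{u_I}+d\mathcal B=0 .
\]
The form $d\mathcal B$ has no residues. Taking residues at an arbitrary point of the surface gives
\[
\frac{\E}{2i\omega}\ord u_E+\frac\mu\Omega\ord u_I=0 .
\]
The first coefficient is purely imaginary, the second is real, and neither vanishes. Hence both orders are zero. So $u_E$ and $u_I$ have neither zeros nor poles, and they are constant. The same then holds for $T_E$ and $T_I$.

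\emph{Step 2: contradiction.} By Step 1, the quantity
\[
n_E^2T_E+n_I^2T_I-\mathcal A_n=\sum_c\big(Q_E(r_c,\ell_c)+Q_I(r_c,m_c)\big)
\]
keeps the value it has at $s=0$. For small $s$ we then have
\[
\sum_c\rho'(\theta_c)^2\leq C_1\sum_c(\ell_c^2+m_c^2)\leq C_2\sum_c\big(\rho(\theta_c)-1\big)^2\leq C_3\sum_c\theta_c^2\,\rho'(\theta_c)^2 .
\]
The first inequality follows from the last equation of \eqref{eq:snell} and $n_I\neq n_E$. The second is Lemma \ref{lem:Q}. The third holds because $\rho$ is analytic and not constant.

Since $\theta_c\to0$ as $s\to0$, all four sums vanish for small $s$. As $0$ is an isolated zero of $\rho'$, we get $\theta_c=\ell_c=m_c=0$ for all $c$. Hence the arc stays at the origin, a contradiction.
\end{proof}

\section{Stability analysis for algebraic interfaces}\label{sec:algebraic}

\subsection{Linearisable families}
The next lemma concerns general area-preserving maps.

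\begin{lemma}\label{lem:family}
Let $F_t(\zeta)=e^{i(\varphi_0+t)}\zeta+O(2)$ be real analytic area-preserving germs whose Taylor coefficients depend analytically on $t$ near $0$. Assume that $e^{iq\varphi_0}=1$. Assume also that, for a sequence $t\to0^+$, the multiplier is not a root of unity and all the obstructions of $F_t$ vanish. Then $F_0^q=\id$.
\end{lemma}

\begin{proof}
Suppose not, and write $F_0^q=\id+X+O(j+1)$ with $X\neq0$ homogeneous of degree $j\geq2$. Since $F_0^q$ preserves area, $X$ is divergence free. Put $\varepsilon=t^{1/(j-1)}$ and define $\hat G_t$ by
\[
\varepsilon^{-1}F_t^q(\varepsilon\zeta)=e^{iqt}\zeta+t\,\hat G_t(\zeta).
\]
The Taylor coefficients of $F_t^q$ of degrees $2,\dots,j-1$ are $O(t)$. Hence $\hat G_t\to X$ coefficientwise as $t\to0^+$.

Along the given sequence, $F_t$ is linearised by the series \eqref{eq:rec}. After the same rescaling we obtain series $\Phi^t$, tangent to the identity and with $\Phi^t_{b+1,b}=0$, such that
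\[
\frac{e^{i(a-b)qt}-e^{iqt}}{t}\;\Phi^t_{ab}=[\hat G_t\circ\Phi^t]_{ab}\qquad\text{for all }a+b\geq2 .
\]
The fraction tends to $iq(a-b-1)$, and the right-hand side involves only coefficients of $\Phi^t$ of lower degree. By induction on the degree, $\Phi^t$ converges coefficientwise to a series $\Phi$ with $iq(a-b-1)\Phi_{ab}=[X\circ\Phi]_{ab}$ for all $a+b\geq2$. This means that $\Phi$ formally conjugates $\dot\zeta=iq\zeta$ to the Hamiltonian field $\dot\zeta=iq\zeta+X(\zeta)$. The periods of the small orbits of the latter therefore differ from $2\pi/q$ by a quantity vanishing to infinite order.

In the coordinates $\zeta=\sqrt{2I}\,e^{i\chi}$, the Hamiltonian of this field is $q(I+I^\nu\psi(\chi))$, where $\nu=(j+1)/2>1$ and $\psi$ is real and not identically zero. Its level curve at height $qJ$ is given by a convergent series
\[
I(J,\chi)=J-J^\nu\psi(\chi)+\nu J^{2\nu-1}\psi(\chi)^2+O(J^{3\nu-2}),
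\]
and the period on this curve is $q^{-1}\frac{d}{dJ}\int_0^{2\pi}I\,d\chi$. Flatness forces $\int\psi=0$ and then $\int\psi^2=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
Normalise the polynomial of $\Sigma$ as $\Pi=z_1-1+\cdots$, where the dots stand for terms of order at least two in $(z_1-1,z_2)$. Let $\mathcal P$ be the set of tuples $(n_E,n_I,\E,\mu,\Pi,\xi,\eta)$ such that $\deg\Pi\leq d$ and
\[
0<n_E<n_I,\quad n_E^2<2\E,\quad0<2\mu<n_I^2,\quad\xi=2g-1,\quad\xi^2+\eta^2=1,\quad\eta>0 .
\]
This set parametrises all the systems of degree $d$ with $\Delta<0$, and their multiplier is $\lambda=\xi+i\eta$. It is semialgebraic and defined over $\Q$.

Each $\rho_j$ is a polynomial over $\Q$ in the coefficients of $\Pi$. By \eqref{eq:arcs}, \eqref{eq:dw} and \eqref{eq:gen}, the Taylor coefficients of $F$ in the coordinate \eqref{eq:zeta} are then rational functions over $\Q(i)$ whose denominators do not vanish on $\mathcal P$. By \eqref{eq:rec}, the obstruction $o_k$ is the quotient of a polynomial $\mathsf p_k$ over $\Q(i)$ by a denominator which does not vanish as long as $\lambda^n\neq1$ for $1\leq n\leq2k+2$.

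By Hilbert's basis theorem there is $k_0$, depending only on $d$, such that every $\mathsf p_k$ lies in the ideal generated by $\mathsf p_1,\dots,\mathsf p_{k_0}$. Let
\[
Z=\{\mathsf p_1=\dots=\mathsf p_{k_0}=0\}\subset\mathcal P .
\]
At a point of $Z$ where $\lambda$ is not a root of unity, all the obstructions vanish.

\emph{Claim: $\lambda$ takes finitely many values on $Z$, and they are algebraic numbers.} By the Tarski--Seidenberg theorem, $\xi(Z)$ is a semialgebraic subset of $\R$ defined over $\Q$. It is therefore enough to show that it contains no interval.

Suppose it does. A semialgebraic surjection has a semialgebraic section, and a semialgebraic function of one variable is piecewise analytic. Hence there is an analytic arc in $Z$ parametrised by $\varphi$ on some open interval. Choose a resonant value $\varphi_0$ in this interval, of order $q$. Lemma \ref{lem:family} gives $F^q=\id$ at the corresponding point of $Z$. At that point $K\neq0$, so $\rho$ is not constant. This contradicts Proposition \ref{prop:isolated} and proves the claim.

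Let $N(d)$ be the largest of $2k_0+2$ and the orders of the roots of unity in $\lambda(Z)$. Consider a point of $\mathcal P$ with no resonance of order at most $N(d)$. If it is not in $Z$, then one of $o_1,\dots,o_{k_0}$ is nonzero, and (M) gives stability. If it is in $Z$, then $\lambda$ is algebraic and is not a root of unity, and (B) and (R) give stability. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}
The indices are defined by part (ii). If $0$ is stable, they all equal $1$ by (DO).

Conversely, assume that $\ind(F^n,0)=1$ for $n\leq N(d)$. Then $\Delta\leq0$, since $\Delta>0$ would give $\ind(F^2,0)=-1$. If $\Delta<0$ and there is no resonance of order at most $N(d)$, part (i) applies. In the remaining cases $1$ is a double eigenvalue of $DF^q(0)$ for some $q\leq N(d)$; when $\Delta=0$ we take $q=2$. By (S) the origin is stable for $F^q$, and hence for $F$. \qed

\section{Stability analysis for smooth interfaces}\label{sec:smooth}

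In this section $\Sigma$ is of class $C^\infty$, $0<g<1$ and $g\neq1/4$. The last condition excludes the resonance of order three. We put
\[
\sigma=\frac{\beta g_E-\alpha g_I}{K}=\frac{\beta-\alpha}{K}+2\alpha\beta .
\]

\subsection{Expansion of the crossing angles}\label{ssec:exp}
Let $\Phi$ be the series \eqref{eq:rec} for $F$, truncated at degree two, or at degree three if $g\neq1/2$. Consider the orbit starting at $\Phi(\varepsilon e^{i\chi})$ and expand its crossing data in powers of $\varepsilon$. We denote by $\av{\cdot}$ the average over $\chi$.

At first order, $x$ and $\ell$ are in quadrature by \eqref{eq:zeta}, so $\av{x\ell}=0$. The matrix $DT\,DF\,DT^{-1}$ at $0$ also has equal diagonal entries, so in the same way $\av{ym}=0$. By \eqref{eq:lin} we have $m=Kx+g_E\ell$ and $\ell=g_Im-Ky$. Hence $\av{\ell m}=g_E\av{\ell^2}=g_I\av{m^2}$. After rescaling $\varepsilon$ and using \eqref{eq:lin} again, the first order terms at every crossing satisfy
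\begin{equation}\label{eq:cov}
\av{\ell^2}=g_I,\quad\av{m^2}=g_E,\quad\av{\theta\ell}=\alpha g_I,\quad\av{\theta m}=\beta g_E,\quad\av{\theta^2}=\sigma .
\end{equation}
We may therefore write
\[
\theta_c=\varepsilon\theta_{c,1}+\varepsilon^2\theta_{c,2}+O(\varepsilon^3),\qquad\theta_{c,1}=\sqrt{2\sigma}\cos\chi_c .
\]
The phase $\chi_c$ increases by a constant $\delta_E$ along each outer arc and by a constant $\delta_I$ along each inner arc, and $\delta_E+\delta_I\equiv\varphi\pmod{2\pi}$.

At a crossing $(\theta,\ell,m)$, let $\theta^E$ and $\theta^I$ be the angles at the other ends of the adjacent outer and inner arcs. Up to $O(\varepsilon^3)$ we have $\theta-\theta^E=2\alpha\ell$ and $\theta-\theta^I=2\beta m$. Thus \eqref{eq:cov} gives
\begin{equation}\label{eq:delta}
\cos\delta_E=1-\frac{2\alpha^2g_I}{\sigma},\qquad\cos\delta_I=1-\frac{2\beta^2g_E}{\sigma}.
\end{equation}
With $A=1/(2\alpha)$ and $B=-1/(2\beta)$, the equation $\partial_\theta W=0$ becomes
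\begin{equation}\label{eq:chain}
A(\theta-\theta^E)+B(\theta-\theta^I)+K\theta=-\tfrac12L\theta^2+O(\varepsilon^3).
\end{equation}
Put $b_j=Ae^{-ij\delta_E}+Be^{ij\delta_I}$. At order $\varepsilon$, equation \eqref{eq:chain} says that $b_1=A+B+K$. In particular $b_1$ is real. Moreover,
\[
\Lambda:=b_1^2-|b_2|^2=2AB(\cos\varphi-\cos2\varphi)=-\frac{(1-g)(4g-1)}{\alpha\beta}\neq0 .
\]
At order $\varepsilon^2$ only the harmonics $0$ and $\pm2$ occur, and $\theta_{c,1}^2=\sigma(1+\cos2\chi_c)$. Since $K\neq0$ and $\Lambda\neq0$, equation \eqref{eq:chain} has the unique solution
\begin{equation}\label{eq:second}
\theta_{c,2}=Y_0+\re\big(Y_ce^{2i\chi_c}\big),\qquad Y_0=-\frac{L\sigma}{2K},\qquad Y=-\frac{L\sigma(b_1+b_2)}{2\Lambda},
\end{equation}
where $Y_c=Y$ at entries and $Y_c=\bar Y$ at exits.

\subsection{The twist condition}

\begin{prop}\label{prop:twist}
Let $0<g<1$ and $g\notin\{1/4,1/2\}$. The trajectory $\bar z_p$ is stable if $\mathcal T\neq0$, where
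\begin{align*}
\mathcal T={}&\frac38\big(\gamma_Ig_E^2-\gamma_Eg_I^2\big)+\frac32\gamma_\Sigma\sigma^2
+\frac\kappa8\left(\frac{\sigma g_I+2\alpha^2g_I^2}{n_E}-\frac{\sigma g_E+2\beta^2g_E^2}{n_I}\right)\\
&-\frac{L^2}{8}\left(\frac{\sigma^2}{K}-\alpha\beta\,\frac{\sigma^2(5K+1/\alpha-1/\beta)+4\alpha^3g_I^2-4\beta^3g_E^2}{2(1-g)(4g-1)}\right).
\end{align*}
\end{prop}

\begin{proof}
There is no resonance of order at most four. By (M), it suffices to show that $o_1=0$ implies $\mathcal T=0$. If $o_1=0$, then $F(\Phi(\zeta))=\Phi(\lambda\zeta)+O(4)$. Let $u=(\theta,\theta',\ell,m)$ collect the first entry angle, the first exit angle and the first two momenta of the orbit in \S\ref{ssec:exp}, regarded as functions of $\chi$. By \eqref{eq:gen}, $u$ solves up to $O(\varepsilon^4)$ the Euler--Lagrange equations of
\[
\W(u)=\big\langle W(\theta,\ell,m)+W\big(\theta',-\ell(\cdot+\varphi),-m\big)\big\rangle .
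\]
Let $\W_j$ be the homogeneous parts of $\W$, and write $u=\varepsilon u_1+\varepsilon^2u_2+\varepsilon^3u_3+O(\varepsilon^4)$. At orders one and three the equations are
\[
d\W_2(u_1)=0,\qquad d\W_2(u_3)+d^2\W_3(u_1)u_2+d\W_4(u_1)=0 .
\]
We test the second equation on $u_1$. The first term drops out by symmetry, and Euler's identity gives
\begin{equation}\label{eq:solv}
\W_4(u_1)+\tfrac12\,d\W_3(u_1)[u_2]=0 .
\end{equation}

Two first harmonics $f_1,f_2$ satisfy $\av{f_1^2f_2^2}=\frac12\av{f_1^2}\av{f_2^2}+\av{f_1f_2}^2$. By \eqref{eq:W} and \eqref{eq:cov}, $\W_4(u_1)$ is therefore twice the first line of $\mathcal T$. By \eqref{eq:second},
\[
\tfrac12\,d\W_3(u_1)[u_2]=\frac{L\sigma}{2}\Big(Y_0+\tfrac12\re Y\Big)=-\frac{L^2\sigma^2}{4}\left(\frac1K+\frac{b_1+\re b_2}{2\Lambda}\right).
\]
Finally, \eqref{eq:delta} and the definition of $\sigma$ give
\[
b_1+\re b_2=K+2A\cos^2\delta_E+2B\cos^2\delta_I=5K+\frac1\alpha-\frac1\beta+\frac{4(\alpha^3g_I^2-\beta^3g_E^2)}{\sigma^2}.
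\]
Hence the left-hand side of \eqref{eq:solv} equals $2\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
If $\kappa=0$, then $\Delta=0$ for all $h$, so assume $\kappa\neq0$. We use $n=n_I$ as a parameter in place of $h$. Then $\alpha$ and $\gamma_E$ are constant, while $\beta=n/\mu$, $K=\kappa(n-n_E)$ and $L=\rho_3K/\kappa$. Thus $g_E$, $g_I$ and $g$ are polynomials in $n$ of exact degrees $1$, $2$ and $3$, and $\mathcal T$ is a rational function of $n$.

As $n\to\infty$ we have $\sigma=O(n)$, $\gamma_\Sigma=O(n)$ and $\gamma_I\sim-n^3/(3\mu^3)$. Every term of $\mathcal T$ other than $\frac38\gamma_Ig_E^2$ is $O(n^4)$. Therefore
\[
\mathcal T=-\frac{\alpha^2\kappa^2}{8\mu^3}\,n^5+O(n^4).
\]
Since $K$ divides $1-g$, the product $nK(1-g)(4g-1)\,\mathcal T$ is a polynomial, and its degree is exactly $8+5=13$. Each of the equations $g=1/4$ and $g=1/2$ has at most three roots. Proposition \ref{prop:twist} thus applies to all but at most $19$ of the values of $n$ for which $\Delta<0$.
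\end{proof}

\section{Elliptic domains and unstable resonances}\label{sec:ellipse}

\subsection{Elliptic domains}

\begin{proof}[Proof of Corollary \ref{cor:ellipse}]
Let $\mathcal G$ be the set of values $\cos^2(\varphi/2)$, where $\varphi$ ranges over the resonant angles of order at most $N(2)$. The first assertion is then Theorem \ref{thm:main}(i).

As $e\to0$ we have $K\to0$, with $K<0$ on the major axis and $K>0$ on the minor axis. Recall that $1-g=K(\beta-\alpha+\alpha\beta K)$. The inequality in the statement says that $\beta<\alpha$ at $e=0$. Under it, $g\to1^-$ for $\bar z_0$ and $g\to1^+$ for $\bar z_{\pi/2}$. In the first case $g$ eventually avoids $\mathcal G$. In the second case the fixed point is a saddle, hence unstable. The case $\beta>\alpha$ is symmetric.
\end{proof}

For the examples we use the following observation. At a resonance of order $q$, suppose that $F^q=\id+X_H+O(j)$ with $H$ homogeneous of degree $j\geq3$. Then the leading part of the generating function $S$ of $F^q$ is $-H$. By Proposition \ref{prop:isolated} and (S), for an algebraic interface,
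\begin{equation}\label{eq:crit}
\text{if $H$ takes both signs, then $\bar z_p$ is unstable.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Near the vertex $(1,0)$ we have $\rho=(1-\kappa\sin^2\theta)^{-1/2}$ with $\kappa=-e^2/(1-e^2)$. Thus $\rho_3=0$ and $\rho_4/24=-\kappa/6+3\kappa^2/8$. The given parameters yield
\[
n_E=1,\quad n_I=\nu,\quad\alpha=\tfrac12,\quad\beta=\tfrac23,\quad K=-\tfrac32,\quad g_E=\tfrac14,\quad g_I=2 .
\]
So $g=1/2$, $\Delta=-4$ and $\varphi=\pi/2$.

The function $W$ is even. We apply Lemma \ref{lem:var} at $s=0$ to the family
\[
s^{-1}\big(W(\sqrt s\,v)-W(0)\big)=W_2+sW_4+O(s^2),
\]
which generates the rescalings of $F$. This gives $F^4=\id+X_H+O(4)$, where $H=\sum_{c=1}^8W_4(v_c)$ is evaluated along the linearised orbit.

We have $\gamma_E=1/12$. As $\nu\to\infty$, we have $\kappa\to0$, $\gamma_I\to-8/81$ and $\gamma_\Sigma\to1/4$. Substituting $\theta=(m-\ell)/K$, we find
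\[
W_4\longrightarrow f(\ell,m)=-\frac{\ell^4}{48}-\frac{2m^4}{81}+\frac{4(m-\ell)^4}{81}.
\]
By \eqref{eq:lin}, the successive momenta $\ell,m,\ell',m',\dots$ of a linearised orbit are characterised by $\ell+\ell'=2g_Im=4m$ and $m+m'=2g_E\ell'=\ell'/2$. Two periodic solutions are
\[
(0,1,4,1,0,-1,-4,-1)\qquad\text{and}\qquad(2,1,2,0,-2,-1,-2,0).
\]
On these two orbits $H$ tends respectively to
\[
4\big(f(0,1)+f(4,1)\big)=-\frac{16}{3}\qquad\text{and}\qquad4\big(f(2,1)+f(2,0)\big)=\frac{16}{27}.
\]
So $H$ takes both signs for large $\nu$, and \eqref{eq:crit} applies.
\end{proof}

\subsection{Resonances of arbitrary order}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
By part (i) we may assume $q\neq4$. Fix $\E$, $\mu$ and $n_I$ with $n_I^2>2\E+2\mu$, and take $n_E$ small, so that $\alpha$ is small. Choose $K$ near $(1-g)/\beta$ so that $(1+\alpha K)(1-\beta K)=g=\cos^2(\varphi/2)$. This fixes $\kappa$. As $n_E\to0$, the quantity $\sigma$ has a positive limit, and $\delta_E=O(\alpha)$ by \eqref{eq:delta}. The first order formul\ae{} of \S\ref{ssec:exp} are valid for $q=3$ as well.

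It remains to choose $\rho_3,\dots,\rho_q$. Any such choice is realised by a curve $z_1=1+\Pi_0(z_2)$, with $\Pi_0$ a polynomial of degree at most $q$.

Suppose that $F^q=\id+X_{H_j}+O(j)$ with $H_j$ homogeneous of degree $j$; this holds for $j=3$. Since $F^q$ commutes with $F$, the polynomial $H_j$ is invariant under $\zeta\mapsto\lambda\zeta$. For $j<q$ it is thus a multiple of $|\zeta|^j$, and it vanishes if $j$ is odd. We have
\[
\frac{\partial W}{\partial\rho_j}=(P_I-P_E)\frac{\theta^j}{j!},\qquad P_I-P_E=n_I-n_E+O(2).
\]
So $\rho_j$ does not affect the terms of $F$ of degree less than $j-1$. By Lemma \ref{lem:var}, on the circle $\varepsilon=1$,
\begin{equation}\label{eq:dH}
\partial H_j/\partial\rho_j\ \text{ is a fixed positive multiple of }\ \sum_{c=1}^{2q}\cos^j\chi_c .
\end{equation}
For even $j$ this sum is positive. We can therefore choose successively the $\rho_j$ with $j<q$ even so that $H_j=0$, whatever the odd coefficients are. We arrive at $F^q=\id+X_{H_q}+O(q)$.

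Up to a shift of $\chi$, the phases are $\chi+k\varphi\pm\delta_E/2$ with $k=0,\dots,q-1$. Hence
\[
\sum_c\cos^q\chi_c=\text{const}+q\,2^{2-q}\cos(q\delta_E/2)\cos q\chi ,
\]
which is not constant for small $n_E$. If $q$ is odd, we choose $\rho_q$ so that $H_q\neq0$. Having odd degree, $H_q$ takes both signs.

Let now $q\geq6$ be even, and take $\rho_3=1$. The coefficient $\rho_{q-1}$ is still free, and $\sum_c\theta_{c,1}^{q-1}=0$. By Lemma \ref{lem:var} and \eqref{eq:second}, $\partial H_q/\partial\rho_{q-1}$ is a fixed positive multiple of
\begin{equation}\label{eq:dH2}
\sum_c\cos^{q-2}\chi_c\,\Big(Y_0+\re\big(Y_ce^{2i\chi_c}\big)\Big).
\end{equation}
As $n_E\to0$ we have $\alpha(b_1+b_2)\to1$ and $\beta K\to1-g$. Thus $Y_0$ tends to a limit $Y_0^*\neq0$, and $Y$ tends to $Y^*=-Y_0^*/(4g-1)$. Since $g\neq0$, we have $Y^*\neq Y_0^*$. The limit of \eqref{eq:dH2} is
\[
2Y^*\sum_c\cos^q\chi_c+(Y_0^*-Y^*)\sum_c\cos^{q-2}\chi_c .
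\]
Here the first sum is not constant, while the second is a positive constant. So, for small $n_E$, the derivatives of $H_q$ with respect to $\rho_{q-1}$ and $\rho_q$ are linearly independent.

The affine map $(\rho_{q-1},\rho_q)\mapsto H_q$ is therefore injective. By \eqref{eq:dH}, the condition $\av{H_q}=0$ defines a line in its domain. At all points of this line but at most one, $H_q$ is nonzero and has zero mean, so it takes both signs. For both parities of $q$, \eqref{eq:crit} now gives instability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970).

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{Baker} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BBDT} S. Baranzini, V.~L. Barutello, I. De Blasi and S. Terracini, \emph{On the Birkhoff conjecture for Kepler billiards}, arXiv:2507.08446.

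\bibitem{BCD} V.~L. Barutello, A.~M. Cherubini and I. De Blasi, \emph{Exploration of billiards with Keplerian potential}, arXiv:2312.01312.

\bibitem{BDT} V.~L. Barutello, I. De Blasi and S. Terracini, \emph{Chaotic dynamics in refraction galactic billiards}, Nonlinearity 36 (2023), 4209.

\bibitem{Bautin} N.~N. Bautin, \emph{On the number of limit cycles which appear with the variation of coefficients from an equilibrium position of focus or center type}, Mat. Sbornik 30 (1952), 181--196.

\bibitem{Berger} P. Berger, \emph{Analytic pseudo-rotations II: a principle for spheres, disks and annuli}, preprint, 2024.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{DO} E.~N. Dancer and R. Ortega, \emph{The index of Lyapunov stable fixed points in two dimensions}, J. Dynam. Differential Equations 6 (1994), 631--637.

\bibitem{D3} I. De Blasi, \emph{Keplerian billiards in three dimensions: stability of equilibrium orbits and conditions for chaos}, arXiv:2410.15935.

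\bibitem{DT1} I. De Blasi and S. Terracini, \emph{Refraction periodic trajectories in central mass galaxies}, Nonlinear Anal. 218 (2022); arXiv:2105.02108.

\bibitem{DT2} I. De Blasi and S. Terracini, \emph{On some refraction billiards}, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2108.11159.

\bibitem{Delis} N. Delis, C. Efthymiopoulos and C. Kalapotharakos, \emph{Effective power-law dependence of Lyapunov exponents on the central mass in galaxies}, Mon. Not. R. Astron. Soc. 448 (2015), 2448--2468.

\bibitem{Glutsyuk} A. Glutsyuk, \emph{On odd-periodic orbits in complex planar billiards}, J. Dyn. Control Syst. 20 (2014), 293--306.

\bibitem{Ivrii26} \emph{Ivrii's conjecture and the two-term Weyl law in the plane}, preprint, arXiv:2612.30032.

\bibitem{JZ} X. Jin and P. Zhang, \emph{Birkhoff normal form and twist coefficients of periodic orbits of billiards}, arXiv:2108.12098.

\bibitem{KP} S.~O. Kamphorst and S. Pinto de Carvalho, \emph{The first Birkhoff coefficient and the stability of 2-periodic orbits on billiards}, Experiment. Math. 14 (2005), 299--306.

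\bibitem{Moser} J. Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{Russ} H. R\"ussmann, \emph{Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition}, Ergodic Theory Dynam. Systems 22 (2002), 1551--1573.

\bibitem{SM} C.~L. Siegel and J.~K. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.

\bibitem{Simo} C. Sim\'o, \emph{Stability of degenerate fixed points of analytic area preserving mappings}, Ast\'erisque 98--99 (1982), 184--194.

\end{thebibliography}

\end{document}
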